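# A short construction of systematic two-deletion codes with three redundant symbols

Claude

*Autonomous unpublished manuscript*

## Abstract

Grishin and Zabokritskiy proved that, over an alphabet of size $q<2^{32}n^7$, three symbols can be appended to any message of length $n\ge2$ so that two deletions are corrected, with polynomial-time encoding and decoding. We give a short self-contained proof, with $q<2^{16}n^7$. Each redundant symbol is chosen to protect the whole word before it. As a result, the proof needs no labels or position markers, never locates the end of the message, and bounds one list in place of three confusion graphs.

A separate short argument corrects $k$ deletions with $k+1$ redundant symbols over an alphabet of size $O_k(n^{4k})$. This answers a question from the same paper.

## 1. Introduction

An encoder $E:\mathbb F_q^n\to\mathbb F_q^{n+r}$ is *systematic* if $E(x)$ begins with $x$. It *corrects $k$ deletions* if $x$ can be recovered after any $k$ or fewer symbols of $E(x)$ are deleted at unknown positions. The redundant symbols may be deleted too. As in [1], *polynomial time* means that one deterministic algorithm works for all $n$, computes all its auxiliary data itself, and uses a number of bit operations polynomial in $n$.

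### Previous results

A bound of Liu and Xing [2] shows that correcting $k$ deletions requires $r\ge k+1$ when $n\ge2$.

The main theorem of Grishin and Zabokritskiy [1, Theorem 6.1] attains this bound for $k=2$, in polynomial time, with $q$ a power of two smaller than $2^{32}n^7$. Theirs is the only earlier proof that I know of. They also show nonconstructively that $k+1$ symbols suffice whenever $q\ge2\binom{n+k+1}{k}^2$. Their Open Problem 4 asks for a polynomial-time construction over a polynomial-size alphabet for each fixed $k>2$.

Other constructions address different requirements. For $q\ge n$, Sima, Gabrys and Bruck [3] use at most $30k+1$ redundant symbols, and their code is not systematic. For $q>n^{2+\varepsilon}$, Schaller, Toesca and Vu [4] obtain $k\log_2q+(3k-1)\log_2n+O_k(1)$ redundant bits, without a systematic or efficient encoder. The recent codes of [5, 6, 7] have $(2k+o(1))\log_2n$ redundant bits over fixed alphabets, but are not systematic in the above sense.

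### What is new

The main contribution is a simpler proof of the theorem of [1], at full strength and with a smaller constant.

**Theorem 1.** *For every $n\ge2$ there are a power of two $q<2^{16}n^7$ and a systematic encoder $\mathbb F_q^n\to\mathbb F_q^{n+3}$ that corrects two deletions. Encoding and decoding take polynomial time.*

The proof appends the three symbols one at a time.

1. The first makes the sum of the word zero.
2. The second produces a code that corrects one deletion. Given one extra number smaller than $2n+2$, it also leaves only $O(n)$ candidates after two deletions.
3. The third records this number and avoids the last three symbols of every competing codeword.

If two codewords both lose their last symbol, step 2 tells them apart. If either keeps it, step 3 does.

Section 2 is the entire proof. Beyond basic facts about finite fields, it uses only Bertrand's postulate. Section 3 compares it with the original. Section 4, which is not needed for Theorem 1, answers Open Problem 4 of [1].

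**Theorem 2.** *Fix $k\ge1$. For every $n\ge2$ there are a power of two $q=O_k(n^{4k})$ and a systematic encoder $\mathbb F_q^n\to\mathbb F_q^{n+k+1}$ that corrects $k$ deletions. Encoding and decoding take polynomial time.*

### Credit

We keep three tools used in [1], and prove what we need of each:

- symmetric functions, to recover deleted values;
- the checksum of Tenengolts [8];
- two rounds of the polynomial color reduction of Erdős, Frankl and Füredi [9] and Linial [10], developed for codes by Li, Gabrys and Farnoud [11].

Using a single-deletion code to reduce the number of competitors is also a known idea [1, 12]. Choosing a final symbol outside a forbidden set appears in [1, Section 7], for the easier problem of adjacent deletions. The new element in the proof of Theorem 1 is the nested construction, in particular the definition of the second symbol.

## 2. Proof of Theorem 1

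Put $m=n+1$. Let $p$ be the least prime greater than $12m^3$, and let $q$ be the least power of two with $q\ge2mp^2$. By Bertrand's postulate, $p<24m^3$. Since $m\le3n/2$,

$$
q<4mp^2<2304\,m^7<2^{16}n^7,
\qquad
q^2<16m^2p^4<p^5. \tag{1}
$$

Using a polynomial basis, identify $\mathbb F_q$ with the integers $0,\dots,q-1$. Symbols are compared as integers.

Write $w\sqsubseteq y$ if $w$ is a subsequence of $y$. We repeatedly use the following fact about words $w,y$ and single symbols $e,f$:

> If $we\sqsubseteq yf$, then $w\sqsubseteq y$. Moreover, $we\sqsubseteq y$ or $e=f$.

### 2.1 The first symbol

Append $x_1+\dots+x_n$ to the message $x$. The field has characteristic two, so this identifies messages with the words of

$$
U=\{u\in\mathbb F_q^m: u_1+\dots+u_m=0\}.
$$

If one symbol is deleted from a word of $U$, its value is the sum of the remaining symbols.

The codeword of $u\in U$ will be $u\,b(u)\,c(u)$, for two symbols $b(u)$ and $c(u)$ defined below.

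### 2.2 The second symbol

A *descent* of a word $u$ is a position $i$ with $u_i>u_{i+1}$. Write $\operatorname{des}(u)$ for the number of descents, and $[\,\cdot\,]$ for the indicator of a statement. For $u\in U$, define

$$
V(u)=\sum_{i<j}u_iu_j\in\mathbb F_q,
\qquad
T(u)=\Big(\sum_{i=1}^{m-1}i\,[u_i>u_{i+1}]\Big)\bmod m .
$$

The first lemma is due to Tenengolts [8]. We give a direct proof.

**Lemma 1.** *If distinct words $u,v\in U$ arise by inserting the same symbol $a$ into the same word, then $T(u)\ne T(v)$.*

*Proof.* Pad both words with a zero in positions $0$ and $m+1$. The two new comparisons have weights $0$ and $m$, so $T$ is unchanged. After possibly exchanging $u$ and $v$, the padded words have the form

$$
u=\cdots\lambda\,a\,B\,\rho\cdots,\qquad v=\cdots\lambda\,B\,a\,\rho\cdots
$$

and agree elsewhere. Here $B$ is a nonempty block, with first symbol $\beta$ and last symbol $\gamma$. Let $i\ge0$ be the position of the symbol $\lambda$, and put $j=i+|B|+1\le m$.

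For any symbols $r,s,t$, transitivity shows that

$$
\varepsilon(r,s,t):=[r>s]+[s>t]-[r>t]\in\{0,1\}.
$$

Each descent inside $B$ weighs one more in $u$ than in $v$. Hence, modulo $m$,

$$
\begin{aligned}
T(u)-T(v)&\equiv \operatorname{des}(B)+i[\lambda>a]+(i+1)[a>\beta]+j[\gamma>\rho]\\
&\qquad-i[\lambda>\beta]-(j-1)[\gamma>a]-j[a>\rho]\\
&=\operatorname{des}(aBa)+i\,\varepsilon(\lambda,a,\beta)-j\,\varepsilon(\gamma,a,\rho).
\end{aligned}
$$

Since $u\ne v$, the word $aBa$ is not constant. It starts and ends with the same symbol, so it has both an ascent and a descent. Thus $1\le\operatorname{des}(aBa)\le|B|$, and the first two terms of the last line sum to a number in $\{1,\dots,j-1\}$. The whole line is therefore nonzero and has absolute value less than $j\le m$. ∎

At least $m$ of the $2m$ field elements

$$
V(u)+h,\qquad h=0,1,\dots,2m-1,
$$

do not occur in $u$. Number these absent elements $0,1,2,\dots$ in order of increasing $h$. **Let $b(u)$ be the one with number $T(u)$**, and let $h(u)$ be its offset, so that

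$$
b(u)=V(u)+h(u).
$$

By construction, $b(u)$ does not occur in $u$. The numbered list depends only on the multiset of symbols of $u$. So if $v$ is a rearrangement of $u$ and $b(v)=b(u)$, then $T(v)=T(u)$.

**Lemma 2 (one deletion).** *A word of length $m$ is a subsequence of $u\,b(u)$ for at most one $u\in U$.*

*Proof.* Write the word as $we$, where $e$ is its last symbol. Suppose it is a subsequence of both $u\,b(u)$ and $v\,b(v)$. Then $w\sqsubseteq u$ and $w\sqsubseteq v$. Both $u$ and $v$ have sum zero, so they arise by inserting the same symbol into $w$. In particular, they are rearrangements of each other.

If $e$ occurs in $u$ and $v$, then it is neither $b(u)$ nor $b(v)$. So $we$ is a subsequence of both $u$ and $v$, and $u=we=v$.

Otherwise $e=b(u)=b(v)$. Then $T(u)=T(v)$, and Lemma 1 gives $u=v$. ∎

For a word $w$ of length $m-1$ and an integer $h\ge0$, define the list

$$
L(w,h)=\{v\in U: w\sqsubseteq v\}\ \cup\ \{v\in U: w\sqsubseteq v\,b(v)\text{ and }h(v)=h\}.
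$$

**Lemma 3 (two deletions).** $|L(w,h)|\le2m$.

*Proof.* At most $m$ words $v\in U$ contain $w$, because the missing value is known and has $m$ possible positions.

Let $v$ be any other member of the list, and write $w=w'e$. Then $e=b(v)$, so $V(v)=e-h$. Also, $v$ arises from $w'$ by inserting two symbols $r,s$. Let $S$ be the sum of the symbols of $w'$, and define $V(w')$ by the same formula as above. Then

$$
r+s=S,\qquad rs=V(v)-V(w')-S^2.
$$

Thus $r,s$ are the roots, with multiplicity, of a quadratic determined by $w$ and $h$. Let $r$ be the least root.

Deleting the inserted $s$ from $v\,b(v)$ leaves $w''e$, where $w''$ arises by inserting $r$ into $w'$. There are at most $m-1$ such words $w''e$, and each determines $v$ by Lemma 2. ∎

### 2.3 The third symbol

Call $v\in U\setminus\{u\}$ a *rival* of $u$ if $v\in L(w,h(u))$ for some $w\sqsubseteq u\,b(u)$ of length $m-1$. This relation need not be symmetric. There are at most $\binom{m+1}{2}\le m^2$ choices of $w$, so by Lemma 3, $u$ has at most $2m^3$ rivals.

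**Lemma 4.** *There is a map $c:U\to\mathbb F_q$ such that $\lfloor c(u)/p^2\rfloor=h(u)$ and*

$$
c(u)\notin\{v_m,\ b(v),\ c(v)\}\qquad\text{for every rival }v\text{ of }u. \tag{2}
$$

*Proof.* We first give each word a short name. View $u$ as the polynomial $u(X)=\sum_i u_iX^{i-1}$. It agrees with each rival at fewer than $m$ points, and $2m^4<q$. So there is a least $\alpha\in\mathbb F_q$ at which it differs from all its rivals. The *name* of $u$ is the pair $(\alpha,u(\alpha))$. A rival $v$ cannot have the same name, since $v(\alpha)\ne u(\alpha)$.

By (1), a name can be written as five digits in base $p$. Use these as the coefficients of a polynomial $f_u\in\mathbb F_p[X]$ of degree at most $4$. Then $f_u\ne f_v$ for every rival $v$ of $u$. Reading $f_u(t)$ as an integer in $\{0,\dots,p-1\}$, form the set of integers

$$
A(u)=\{h(u)\,p^2+t\,p+f_u(t):\ 0\le t<p\}.
$$

Its $p$ elements are smaller than $2mp^2\le q$, so they are symbols.

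For a rival $v$, the polynomials $f_u$ and $f_v$ agree at no more than four points. Hence $A(v)\cup\{v_m,b(v)\}$ contains at most six elements of $A(u)$. Since $6\cdot2m^3<p$, some element of $A(u)$ lies outside all these sets. Let $c(u)$ be the least one. As $c(v)\in A(v)$ for every $v$, condition (2) holds. ∎

### 2.4 Correctness

After at most two deletions, at least $m$ symbols remain. Write the first $m$ of them as $we$, where $e$ is a single symbol, and put $h=\lfloor e/p^2\rfloor$. For every $v\in U$,

$$
we\sqsubseteq v\,b(v)\,c(v)\quad\Longrightarrow\quad v\in L(w,h). \tag{3}
$$

Indeed, if $we\sqsubseteq v\,b(v)$, then $w\sqsubseteq v$. Otherwise $w\sqsubseteq v\,b(v)$ and $e=c(v)$, so $h=h(v)$.

Suppose that $we$ is a subsequence of the codewords of two distinct words $u,v\in U$. By Lemma 2, we may assume that $we\not\sqsubseteq u\,b(u)$. Then $w\sqsubseteq u\,b(u)$ and $e=c(u)$, so $h=h(u)$. By (3), $v$ is a rival of $u$.

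But $e$ is the $m$-th symbol of a subsequence of $v\,b(v)\,c(v)$, so it is one of $v_m,b(v),c(v)$. This contradicts (2). The code therefore corrects two deletions.

### 2.5 Algorithms

Both $p$ and $q$ are polynomial in $n$. Exhaustive search therefore finds $p$, and the first irreducible binary polynomial of degree $\log_2q$, in polynomial time.

The values $b(u)$ and $h(u)$ are computed directly from their definitions. Every member of $L(w,h)$ contains the first $m-2$ symbols of $w$ as a subsequence, so the list can be found by testing at most $m^2q^2$ words. Hence the rivals and the name of any given word can be computed in polynomial time. To find $c(u)$, the encoder needs only the rivals of $u$, their names, and the name of $u$.

The decoder encodes the at most $2m$ members of $L(w,h)$ and selects the one whose codeword contains $we$. By Section 2.4, this word exists and is unique. Its first $n$ symbols are the message. This proves Theorem 1. ∎

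## 3. Comparison with the original proof

The proof in [1] occupies Sections 3–6 and Appendices B and D of that paper, and uses sixteen auxiliary statements. It computes several checks of the message and distributes their bits over three symbols. It must then determine which received symbols are redundant, and show that each possible set of surviving checks suffices. The nested construction removes these tasks.

| Task | In [1] | Here |
|---|---|---|
| Locate the end of the message | Reserved label bits, a boundary theorem, and a reduction to equal splits | Not needed |
| Identify a lost redundant symbol | Position markers, and a separate case for each symbol | Not needed |
| Store the two symmetric checks | Both cut into heads and tails, subject to three payload identities | One symbol each |
| Bound the remaining ambiguity | Three graphs with three degree bounds | One list (Lemma 3) |
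| Prove the checksum property | Three lemmas and a proposition, via binary Varshamov–Tenengolts codes | One identity (Lemma 1) |
| Separate the remaining competitors | Two rounds of color reduction | The same method, with two extra forbidden values per rival (Lemma 4) |
| Decode | Re-encode $O(n^{16})$ candidates | Re-encode at most $2n+2$ candidates |

The exponent $7$ is unchanged. It comes from $O(n)$ offsets and the square of the number $O(n^3)$ of rivals. We do not settle whether the existential bound $q=O(n^4)$ can be reached in polynomial time.

## 4. Any fixed number of deletions

We now prove Theorem 2. The argument again avoids the final symbols of rivals, but spreads this task over all the redundant symbols. A Reed–Solomon code replaces the symmetric functions and the checksum.

**Parameters.** Put

$$
M=n+k+1,\qquad \ell=2k+2,\qquad C=(k+2)(5k+3)\,4^{2k+1}.
$$

Let $Q$ be the least power of two with $Q\ge Cn^{2k/(k+1)}$, and let $q=Q^\ell=O_k(n^{4k})$. Since $M\le(k+2)n$ and $k\ge1$,

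$$
Q\ge Cn\ge\ell M,\qquad q\ge C^\ell n^{4k}>nM^{2k}. \tag{4}
$$

By cutting its bit string into blocks, regard a symbol of $\mathbb F_q$ as $\ell$ *digits* in $\mathbb F_Q$. Call the first two digits its *head* and the other $2k$ its *body*.

**The bodies.** By (4), we can assign distinct points of $\mathbb F_Q$, in order, to the $\ell M$ digit positions of a codeword. Let $g_x$ be the polynomial of degree less than $\ell n$ that interpolates the digits of the message $x$. Fill the bodies of the $k+1$ redundant symbols with the values of $g_x$ at their assigned points. It remains to choose their heads.

**Rivals.** A *pattern* is a set $I\subseteq\{1,\dots,M\}$ of $k$ positions to delete. Put $d(I)=|I\cap\{1,\dots,n\}|$. Exactly $d(I)+1\le k+1$ redundant symbols survive $I$.

Delete $I$ from the codeword of $x$. Then erase the heads of the last $k+1$ remaining symbols, or all heads if fewer symbols remain. Call the result $z_I(x)$. It does not depend on the heads still to be chosen. It retains at least

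$$
\ell(n+1)-2(k+1)=\ell n
$$

digits, and these are values of $g_x$ at distinct points determined by $I$. Hence $z_I$ is injective and can be inverted by interpolation.

Given $x$ and two patterns $I,J$, there is thus at most one message $y\ne x$ with $z_J(y)=z_I(x)$. If it exists, call it the *$(I,J)$-rival* of $x$. Each message has at most $M^{2k}$ rivals, and they can be listed in polynomial time.

**The heads.** Since $q>nM^{2k}$, the first paragraph of the proof of Lemma 4 gives each message $x$ a name $(\alpha,x(\alpha))\in\mathbb F_q^2$ that differs from the names of its rivals. Use the $2\ell$ digits of the name as the coefficients of a polynomial $f_x\in\mathbb F_Q[X]$ of degree at most $4k+3$. Define

$$
\Gamma_x=\{(t,f_x(t)):t\in\mathbb F_Q\},\qquad
Z_x=\Gamma_x\cup\{\text{head of }x_i:\ \max(1,n-k+1)\le i\le n\}.
$$

If $y$ is a rival of $x$, then $f_x\ne f_y$, so $|\Gamma_x\cap Z_y|\le5k+3$.

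We choose the $k+1$ redundant heads of $x$ from $\Gamma_x$ so that the following holds.

> $(\ast)$ Whenever $d(J)\le d(I)$ and $x$ has an $(I,J)$-rival $y$, some redundant symbol of $x$ that survives $I$ has its head outside $Z_y$.

To see that this is possible, choose the heads independently and uniformly from $\Gamma_x$, and fix $d\in\{0,\dots,k\}$. At most $2^{k+1}(n+1)^d\le2^{2k+1}n^d$ patterns delete at most $d$ message symbols. So at most $4^{2k+1}n^{2d}$ pairs satisfy $d(J)\le d(I)=d$. Each such pair violates $(\ast)$ with probability at most

$$
\Big(\frac{5k+3}{Q}\Big)^{d+1}\le\frac{5k+3}{C\,n^{2d}},
$$

where we used $k(d+1)\ge d(k+1)$ and $C\ge5k+3$. Summing over the pairs and over $d$ bounds the probability of any violation by $(k+1)/(k+2)<1$.

The encoder tries the $Q^{k+1}$ choices in order and takes the first that satisfies $(\ast)$. It needs only the rivals of $x$, their names, and the name of $x$. So it is deterministic and runs in polynomial time. The fields are constructed as in Section 2.5.

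**Correctness.** Suppose that deleting $I$ from the codeword of $x$, and $J$ from the codeword of $y\ne x$, gives the same word $z$. By symmetry, assume that $d(J)\le d(I)$. Then $y$ is the $(I,J)$-rival of $x$.

The surviving redundant symbols of $x$ occupy positions at least $n+1-d(I)\ge n-k+1$ in $z$. They therefore come from positions at least $n-k+1$ in the codeword of $y$. All heads in those positions lie in $Z_y$, which contradicts $(\ast)$.

**Decoding.** Keep the first $n+1$ received symbols, and call this word $z$. For each of the $\binom Mk$ patterns, interpolate the corresponding candidate message and encode it. The true message is among these candidates, and it is the only one whose codeword contains $z$. This proves Theorem 2. ∎
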